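\documentclass[12pt]{article}
\title{Exceptional divisors and Galois coverings of Poisson deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,amscd}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\Exc{{\mathrm{Exc}}}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Consider a conical symplectic variety $Y$ of dimension $2n$, with a symplectic form of weight $l>0$, and a crepant resolution $\pi: X\to Y$. Namikawa algebraized the universal Poisson deformations of $X$ and $Y$ ([Na 2], \S 5, Theorem (5.5); see also [Na 5] for the $\C^*$-actions). The result is a $\C^*$-equivariant commutative diagram
\begin{equation}\label{diagram}
\begin{CD}
\cX @>>> \cY \\
@V{\alpha}VV @VVV \\
H @>{f}>> M
\end{CD}
\end{equation}
with the following properties.
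\begin{itemize}
\item[(a)] $H$ and $M$ are affine spaces of the same dimension $d$, and $f$ is finite and surjective. The variety $\cY$ is affine, and $\C^*$ acts on $H$, $M$ and $\cY$ with positive weights.
\item[(b)] The vertical maps are Poisson deformations of $X$ and $Y$, universal at $0$, with brackets of weight $-l$. The map $\alpha$ is smooth, and its bracket comes from a relative symplectic form $\sigma$.
\item[(c)] The induced map $\Pi:\cX\to\cY':=\cY\times_M H$ is a projective Poisson morphism. Its fiber $\pi_t:X_t\to Y_t$ over $t\in H$ is $\pi$ for $t=0$, and is an isomorphism for general $t$.
\end{itemize}
The Kuranishi spaces are a small neighborhood $\mathrm{PDef}(Y)$ of $0\in M$ and its inverse image $\mathrm{PDef}(X)\subset H$. The main theorem of [Na 3] starts from this diagram. It says that $f$ is a Galois covering, and that its group is a product of folded Weyl groups attached to the codimension 2 singularities of $Y$.

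In this paper we give a short proof of that theorem (cf. Theorem (1.1)). We find the group from the ramification of $f$, by the following formula (Proposition (1.2)):
$$\mathrm{Ker}(df_t)=\mbox{the span of the classes of the exceptional divisors of }\pi_t .$$
The proof occupies \S 1. In \S 2 we illustrate the result with the nilpotent cone.

The proof in [Na 3] compares $f$ with the corresponding maps for the transversal ADE singularities, and realizes $\mathrm{PDef}(X)$ as a fiber product. It needs the universal families given by Slodowy slices, Yamada's theorem on their periods, a Darboux theorem, a local system of first order deformations with the count of its sections, the convergence of a formal map, and a lemma on Weyl groups proved by cases. Markman [Ma 1] had earlier treated projective symplectic varieties. He constructs the reflections by flops, with a separate argument for a folded $A_{2k}$ diagram. The later generalizations [L-M-P] and [SM] follow these two methods.

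None of these ingredients appears below. We never deform an ADE singularity, and all Dynkin types are handled at once. Like [Na 3], we take the diagram (\ref{diagram}) as given, since it is needed to state the theorem. Its construction in [Na 2] does use local deformation theory. We use only the conclusions (a)--(c), whereas [Na 3] also uses the intermediate results of that construction. No result of [Na 3] is used.

Several ideas are borrowed. The argument that $f$ is Galois is Markman's period argument ([Ma 1], Lemma 1.2), of which he also gave an affine version. For surfaces, the description of the kernel of the blowing-down map by $(-2)$-curves goes back to Burns and Wahl [B-W]. The first order deformation which we attach to a divisor is that of Kaledin's twistor deformation [Ka 2]. In Lemma (1.3), the specialization of curves by the $\C^*$-action is modeled on [Na 4], Lemma 2, and the dimension count for rational curves is in the manner of Ran [Ra]. On compact symplectic manifolds, deformations of exceptional divisors and the associated reflections are studied in [Ma 2].
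\vspace{0.15cm}

{\bf Terminologies}. (i) An affine symplectic variety is {\em conical} if its coordinate ring is non-negatively graded, with only constants in degree $0$, and its symplectic form is homogeneous of positive weight. Crepant resolutions are projective, as in [Na 2]. Exceptional divisors are always prime.

(ii) A Poisson deformation over $M$ is {\em universal} at $0$ if each Poisson deformation of the central fiber over a local Artinian base $S$ is induced by exactly one pointed map $S\to(M,0)$.

(iii) We write $(x,C)$ for the value of a cohomology class $x$ on a compact 1-cycle $C$. The {\em mirror} of a reflection is its fixed hyperplane. The symbol $\epsilon$ satisfies $\epsilon^2=0$.
\vspace{0.2cm}

\begin{center}
{\bf 1. The ramification of the map between Kuranishi spaces}
\end{center}

We first recall the groups in the theorem. Put $\Sigma:=\mathrm{Sing}(Y)$. Outside a closed subset $\Sigma_0$ of codimension at least $4$ in $Y$, each singular germ of $Y$ is the product of an ADE surface singularity and $(\C^{2n-2},0)$. Moreover $\pi$ is semismall, so $\pi^{-1}(\Sigma_0)$ contains no divisor. For both facts see [Ka 1].

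Denote by $\mathcal B$ the set of connected components of $\Sigma-\Sigma_0$. For $B\in\mathcal B$, let $S_B$ be a small transversal slice at a point of $B$, and let $\tilde S_B:=\pi^{-1}(S_B)$ be its minimal resolution. The $(-2)$-curves $C_1,\dots,C_r$ of $\tilde S_B$ are the simple roots of a root system in $H^2(\tilde S_B,\R)$, with Weyl group $W(S_B)$. Monodromy along $B$ permutes the $C_i$ by graph automorphisms, and its orbits correspond to the exceptional divisors of $\pi$ over $B$. Choose a graph automorphism $\tau$ with the same orbits: a generator of the monodromy group, or an element of order $3$ if that group is $\mathfrak S_3$. Put
$$W_B:=\{w\in W(S_B);\ \tau w=w\tau\}.$$
This group acts faithfully on $H^2(\tilde S_B,\C)^\tau$, where it is generated by the orthogonal reflections in the vectors $\sum_{i\in J}[C_i]$, with $J$ running over the $\tau$-orbits ([Ca], \S 13.1).

Let $E$ be the exceptional divisor corresponding to an orbit $J$. Then $[E]$ restricts to $\sum_{i\in J}[C_i]$ on $\tilde S_B$, and to zero on the other slices. The curves $C_i$ $(i\in J)$ have the same homology class in $X$, which we denote by $C_E$. The intersection form of each $\tilde S_B$ is negative definite, so $([E],C_E)<0$ and the matrix with entries $([E],C_{E'})$ is invertible. Hence the $[E]$ are linearly independent, so are the $C_E$, and
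$$H^2(X,\C)=\{x;\ (x,C_E)=0\mbox{ for all }E\}\oplus\bigoplus_{B\in\mathcal B}P_B,$$
where $P_B\cong H^2(\tilde S_B,\C)^\tau$ is the span of the $[E]$ over $B$. Define
$$s_E(x):=x-2\,\frac{(x,C_E)}{([E],C_E)}\,[E].$$
On $P_B$ this is the orthogonal reflection in $\sum_{i\in J}[C_i]$, and on the other summands it is the identity. Therefore
\begin{equation}\label{weyl}
\langle s_E;\ E\mbox{ exceptional}\rangle\cong\prod_{B\in\mathcal B}W_B .
\end{equation}

{\bf Theorem (1.1)} (Namikawa). {\em The period map identifies $H$ with $H^2(X,\C)$, and $f$ with the quotient map by the group $(\ref{weyl})$. In particular, $\mathrm{PDef}(X)\to\mathrm{PDef}(Y)$ is a Galois covering with group $\prod_{B\in\mathcal B}W_B$.}
\vspace{0.15cm}

{\em Proof of Theorem}. There are four steps. In {\bf 1} we show that $f$ is the quotient by some real reflection group $G$. In {\bf 2} we compute $\mathrm{Ker}(df_t)$ from the exceptional divisors of $X_t$. In {\bf 3} we study these divisors for $t$ in the closure $\bar K$ of the cone
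$$K:=\{t\in H^2(X,\R);\ (t,C_E)>0\mbox{ for all }E\}.$$
In {\bf 4} we conclude that $K$ is a chamber of $G$ and that the $s_E$ are the reflections in its walls.
\vspace{0.15cm}

{\bf 1} ({\em Periods and the Galois property}): (i) We recall the period map ([K-V]; [G-K], \S 5). Because of the $\C^*$-action, $\alpha$ is a trivial $C^\infty$ fiber bundle (cf. [Slo], 4.2). Restriction therefore identifies $H^2(\cX,\C)$ with every $H^2(X_t,\C)$. The period map
$$H\to H^2(X,\C),\qquad t\mapsto[\sigma_t]$$
is holomorphic and homogeneous of weight $l$. Its differential at $0$ is bijective ([Na 1], Corollary 10). So all weights of $H$ equal $l$, and the period map is a linear isomorphism. From now on
$$H=H^2(X,\C),\qquad [\sigma_t]=t,\qquad z\cdot t=z^lt\quad(z\in\C^*).$$
A holomorphic 2-form vanishes on a curve, so
\begin{equation}\label{curve}
(t,C)=0\quad\mbox{for every compact curve }C\subset X_t .
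\end{equation}

(ii) Let $G$ be the group of all $g\in GL(H^2(X,\R))$ such that $f\circ g=f$. It is finite because $f$ is finite. Take a small ball $N$ around a general point of $M$. Then $f^{-1}(N)$ is a disjoint union of copies $N_i$ of $N$, and $\Pi$ is an isomorphism over each of them. Thus the map $g:N_i\to N_j$ over $N$ lifts to an isomorphism of symplectic families
$$\cX|_{N_i}\cong\cY|_N\cong\cX|_{N_j}.$$
This isomorphism induces a linear automorphism of $H^2(X,\R)$, which takes $[\sigma_t]=t$ to $[\sigma_{g(t)}]=g(t)$ for all $t\in N_i$. In other words, $g$ is the restriction of a real linear map. The equality $f\circ g=f$ holds on $N_i$, hence on $H$.

We have shown that $G$ is transitive on a general fiber of $f$. The finite map $H/G\to M$ is therefore birational, and it is an isomorphism because $M$ is normal. Since $M$ is smooth, the Chevalley--Shephard--Todd theorem ([Bo], V, \S 5) shows that $G$ is generated by reflections.
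\vspace{0.15cm}

{\bf 2} ({\em The kernel of $df$}): Normality of the fibers is an open condition on the total space of a flat family, and $\C^*$ contracts $\cY'$ to $0\in Y$. Hence every $Y_t$ is normal. Similarly, the closed set over which $\Pi$ is not an isomorphism meets $Y$ in $\Sigma$, so by semicontinuity it meets every $Y_t$ in codimension at least $2$. Thus every $\pi_t$ is a resolution. As $Y_t$ is affine and the canonical bundle of $X_t$ is trivial, Grauert--Riemenschneider vanishing gives $H^1(X_t,\cO)=0$.

Let $\Exc\subset\cX$ be the set of points which are not isolated in their $\Pi$-fibers. It is closed and $\C^*$-stable. It contains every compact curve of $\cX$, because $\cY'$ is affine.
\vspace{0.15cm}

{\bf Proposition (1.2)}. {\em For every $t\in H$, the kernel of $df_t:H\to T_{f(t)}M$ is spanned by the classes of the exceptional divisors of $\pi_t$.}
\vspace{0.15cm}

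{\em Proof}. Put $V:=X_t-\Exc$. By Zariski's main theorem, $V$ is also an open subset of $Y_t$, with complement of codimension at least $2$. In particular $\cO(V)=\cO(Y_t)$. A vector $v\in H$ and its image $u:=df_t(v)$ define first order Poisson deformations of $X_t$ and of $Y_t$, and $\Pi$ identifies the two over $V$.

First order Poisson deformations of a smooth symplectic variety are classified by the hypercohomology $\mathbf H^2(\Omega^{\geq1})$ of the truncated algebraic de Rham complex, compatibly with restriction to open subsets ([Na 1], Propositions 8, 9). Let $\kappa(v)$ be the class of our deformation of $X_t$. The natural map
$$j:\mathbf H^2(X_t,\Omega^{\geq1})\to H^2(X_t,\C)$$
is injective, since $H^1(X_t,\cO)=0$. Moreover $j(\kappa(v))=v$. Indeed, if the $\theta_i$ are local lifts to $\cX$ of the constant vector field $v$, the cocycle $(\iota_{\theta_k-\theta_i}\sigma,\ L_{\theta_i}\sigma)$ represents both $\kappa(v)$ and the Gauss--Manin derivative of $[\sigma_t]=t$ along $v$.

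Suppose that $u=0$. Then $\kappa(v)|_V=0$, so $v$ lies in the kernel of $H^2(X_t,\C)\to H^2(V,\C)$. This kernel is spanned by the divisorial components of $X_t-V$, which proves one inclusion.

Conversely, let $v=[F]$ for an exceptional divisor $F$ with local equations $h_i$. The closed forms $d\log(h_k/h_i)$ define a class in $\mathbf H^2(X_t,\Omega^{\geq1})$ whose image under $j$ is $\pm2\pi\sqrt{-1}\,[F]$. This class vanishes on $V$, where the $h_i$ are units. Since $j$ is injective, $\kappa(v)|_V=0$. So the deformation of $Y_t$ along $u$ is trivial over $V$. Put $A:=\cO(\cY)$ and $R:=\cO(M)$. A trivialization gives a Poisson homomorphism
$$A\to\cO(V)[\epsilon]=\cO(Y_t)[\epsilon],\qquad a\mapsto\bar a+\epsilon\,\xi(a),$$
where $\bar a=a|_{Y_t}$, and $\xi(r)=u(r)$ for $r\in R$.

To deduce that $u=0$, we move this trivialization to the origin, where $\cY$ is universal. Let $c:\mathrm{Spec}\,\C[z]\to M$ be the map $z\mapsto z\cdot f(t)$, and let $A':=A\otimes_R\C[z]$ be the ring of $c^*\cY$. By flatness and the $\C^*$-action,
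$$A'\subset A'[z^{-1}]=\cO(Y_t)[z,z^{-1}].$$
Here an element $a\in A$ of weight $k$ becomes $z^k\bar a$, and the bracket becomes $z^{-l}\{\ ,\ \}$. Hence the formula
$$a\mapsto z^k\bigl(\bar a+\epsilon z^m\xi(a)\bigr)$$
defines a Poisson homomorphism $A\to A'[z^{-1}][\epsilon]$. Since $A$ is finitely generated, its image lies in $A'[\epsilon]$ for large $m$. Its restriction to $R$ defines a map $c':\mathrm{Spec}\,\C[z][\epsilon]\to M$ extending $c$. The induced homomorphism $A\otimes_{R,c'}\C[z][\epsilon]\to A'[\epsilon]$ is the identity modulo $\epsilon$, so by flatness it is an isomorphism.

Thus $c'$ and the constant extension of $c$ induce equivalent Poisson deformations of $Y$. By universality they agree modulo every power of $z$, so they are equal. This means that $u(r)=0$ for all $r\in R$. Q.E.D.
\vspace{0.15cm}

{\bf 3} ({\em Exceptional divisors over $\bar K$}): For an exceptional divisor $E$ of $\pi$, put $D_E:=\{t\in H;\ (t,C_E)=0\}$.
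\vspace{0.15cm}

{\bf Lemma (1.3)}. (i) {\em For general $t\in D_E$, the map $\pi_t$ has an exceptional divisor.}

(ii) {\em Let $t\in\bar K$, and let $F$ be an exceptional divisor of $\pi_t$. Then $[F]$ is a non-zero linear combination of those $[E]$ for which $(t,C_E)=0$.}
\vspace{0.15cm}

{\em Proof}. (i) Take a $(-2)$-curve $C\subset\tilde S_B\cap E$. The smooth variety $\cX$ has dimension $2n+d$ and trivial canonical bundle. The Hilbert scheme of $\cX$ at $C$ therefore has dimension at least
$$\chi(N_{C/\cX})=2n+d-3$$
([Ko], I.2 and II.1). Only finitely many irreducible compact curves pass through a given point of $C$, since the $\Pi$-fiber of that point has dimension one. So the smooth deformations of $C$ sweep out a subset of $\Exc$ of dimension at least $2n+d-2$. Each of these curves lies in some $X_t$, and then $t\in D_E$ by (\ref{curve}). Now $\dim D_E=d-1$, and $\dim(\Exc\cap X_t)\leq2n-1$ for all $t$. It follows that $\dim(\Exc\cap X_t)=2n-1$ for general $t\in D_E$.

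(ii) Pull $\cX$ back by the map $\mathbf A^1\to H$, $z\mapsto z^lt$. In this smooth family, let $\mathcal F$ be the closure of
$$\{(z\cdot x,z);\ x\in F,\ z\neq0\}.$$
It is a prime divisor, and its image in $\cX$ lies in $\Exc$. Its fiber $F_0$ over $z=0$ is non-empty, since $\lim_{z\to0}z\cdot x$ exists by the properness of $\Pi$. So $F_0$ is a non-zero sum of exceptional divisors of $\pi$, and $[F]=[F_0]\neq0$. It remains to show that $(t,C_E)=0$ for each component $E$ of $F_0$.

Take a general point $x\in E$. The fiber $\pi^{-1}(\pi(x))$ is a union of curves whose classes are among the $C_{E'}$, and the only one through $x$ has class $C_E$. Choose a map from a smooth connected pointed curve $(T,0)$ to $(\mathcal F,x)$ such that $z\neq0$ on $T-\{0\}$. It gives a section of the proper map $\cX\times_{\cY'}T\to T$, and no point of this section is isolated in its fiber. Hence the section lies in an irreducible component $Z$ of dimension at least $2$.

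With its reduced structure, $Z$ is flat over $T$, and $Z_0\subset\pi^{-1}(\pi(x))$. So the fibers $Z_s$ are compact 1-cycles, all homologous in $\cX$. For $s\neq0$, the cycle $Z_s$ lies in $X_{z^lt}$ with $z\neq0$. By (\ref{curve}),
$$(t,Z_0)=(t,Z_s)=0.$$
Since $t\in\bar K$, the class $t$ is non-negative on each component of $Z_0$. It therefore vanishes on each of them. One of them passes through $x$, so $(t,C_E)=0$. Q.E.D.
\vspace{0.15cm}

{\bf 4} ({\em Identification of $G$}): If $g\in G$ fixes $t$, then $df_t\circ g=df_t$, that is,
\begin{equation}\label{fix}
\mathrm{Im}(g-1)\subset\mathrm{Ker}(df_t).
\end{equation}

Let $t\in K$. By Lemma (1.3), (ii), $\pi_t$ has no exceptional divisor, so $df_t$ is injective by Proposition (1.2). By (\ref{fix}), no mirror of $G$ meets $K$.

Next fix $E$. The real points $t\in D_E$ with $(t,C_{E'})>0$ for all $E'\neq E$ are Zariski dense in $D_E$, because the $C_{E'}$ are linearly independent. Choose such a point $t$ so that Lemma (1.3), (i) applies, and so that every element of $G$ fixing $t$ fixes $D_E$ pointwise. The two parts of Lemma (1.3) and Proposition (1.2) give
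$$\mathrm{Ker}(df_t)=\C[E].$$
Thus the quotient map $f$ is ramified at $t$, and some $g\neq1$ in $G$ fixes $t$. This $g$ is real, has finite order and fixes $D_E$, so it is a reflection with mirror $D_E$. By (\ref{fix}), its $(-1)$-eigenspace is $\C[E]$. Hence $g=s_E$.

The convex cone $K$ thus meets no mirror of $G$ and is bounded by the mirrors of the elements $s_E\in G$. So it is a chamber of $G$. A finite real reflection group is generated by the reflections in the walls of any chamber ([Bo], V, \S 3). Therefore $G$ is generated by the $s_E$, and $G\cong\prod_{B\in\mathcal B}W_B$ by (\ref{weyl}). This proves Theorem (1.1). Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf 2. The Galois group for a nilpotent cone}
\end{center}

The reflections $s_E$ can be written down without knowing the types of the slices $S_B$.
\vspace{0.15cm}

{\bf Example (2.1)} (cf. [Na 3], Example (2.9)). Let $\mathbf G$ be a complex simple group with Cartan subalgebra $\mathfrak h$. Let $P$ be a Borel subgroup, and let $\mathfrak n$ be the nilradical of its Lie algebra. Take for $\pi$ the Springer resolution of the nilpotent cone, so that $X=\mathbf G\times^P\mathfrak n$.

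For a simple root $\beta$, let $P_\beta\supset P$ be the minimal parabolic subgroup, with nilradical $\mathfrak n_\beta$. The non-regular elements of $\mathfrak n$ form the union of the hyperplanes $\mathfrak n_\beta$. So the exceptional divisors are the $E_\beta:=\mathbf G\times^P\mathfrak n_\beta$, and $C_{E_\beta}$ is the class of $P_\beta/P$. Identify $H^2(X,\C)$ with $\mathfrak h^*$ so that $(\lambda,C_{E_\beta})=\langle\lambda,\beta^\vee\rangle$. The divisor $E_\beta$ is cut out by a section of the line bundle associated with $\mathfrak n/\mathfrak n_\beta$, so $[E_\beta]=-\beta$. Hence
$$s_{E_\beta}(\lambda)=\lambda-\langle\lambda,\beta^\vee\rangle\beta .$$
The Galois group is therefore the Weyl group of $\mathbf G$, whether or not $\mathbf G$ is simply laced.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[Bo] Bourbaki, N.: Groupes et alg\`ebres de Lie, Chapitres IV--VI, Hermann, 1968

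[B-W] Burns, D., Wahl, J.: Local contributions to global deformations of surfaces, Invent. Math. {\bf 26} (1974), 67--88

[Ca] Carter, R.: Simple groups of Lie type, John Wiley and Sons, 1972

[G-K] Ginzburg, V., Kaledin, D.: Poisson deformations of symplectic quotient singularities, Adv. Math. {\bf 186} (2004), 1--57

[Ka 1] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135--156

[Ka 2] Kaledin, D.: On the coordinate ring of a projective Poisson scheme, Math. Res. Lett. {\bf 13} (2006), 99--107

[K-V] Kaledin, D., Verbitsky, M.: Period map for non-compact holomorphically symplectic manifolds, Geom. Funct. Anal. {\bf 12} (2002), 1265--1295

[Ko] Koll\'ar, J.: Rational curves on algebraic varieties, Springer-Verlag, 1996

[L-M-P] Lehn, C., Mongardi, G., Pacienza, G.: The Morrison--Kawamata cone conjecture for singular symplectic varieties, arXiv:2207.14754

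[Ma 1] Markman, E.: Modular Galois covers associated to symplectic resolutions of singularities, J. Reine Angew. Math. {\bf 644} (2010), 189--220

[Ma 2] Markman, E.: Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections, Kyoto J. Math. {\bf 53} (2013), 345--403

[Na 1] Namikawa, Y.: Flops and Poisson deformations of symplectic varieties, Publ. RIMS {\bf 44} (2008), 259--314

[Na 2] Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J. {\bf 156} (2011), 51--85

[Na 3] Namikawa, Y.: Poisson deformations of affine symplectic varieties II, Kyoto J. Math. {\bf 50} (2010), 727--752

[Na 4] Namikawa, Y.: Poisson deformations and birational geometry, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 339--359

[Na 5] Namikawa, Y.: Notes on Poisson deformations of symplectic varieties, arXiv:2601.01131

[Ra] Ran, Z.: Hodge theory and deformations of maps, Compositio Math. {\bf 97} (1995), 309--328

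[SM] San Miguel Malaney, A.: Partial resolutions of affine symplectic singularities, arXiv:2311.13593

[Slo] Slodowy, P.: Four lectures on simple groups and singularities, Comm. Math. Inst. Rijksuniversiteit Utrecht, 1980

\end{document}
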